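\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{proof}{\noindent {\bf Proof }}{\hfill $\bullet$ \vspace{0.25cm}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}
\def\dist{{\rm dist}}\def\Leb{{\rm Leb}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{rem}{\indent Remark}
\newtheorem{lem}{\indent Lemma}
\newtheorem{defin}{\indent Definition}
\newtheorem{cor}{\indent Corollary}
\newtheorem{ass}{\indent Assumption}

\title{Finite systems of interacting Hawkes neurons oscillate uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $N$ neurons, modeled by nonlinear Hawkes processes with Erlang kernels, whose populations form a negative feedback loop. If the equilibrium of the mean field limit is unstable, we prove that the finite system itself oscillates, for any number of populations and any order of the memory, and without any hyperbolicity assumption on the periodic orbits. Oscillations set in within a time $O(\log N)$. At all times $t\gg N$ the phase is asymptotically uniform and, for analytic rates, the system is close to a stable periodic orbit. If the limit solution tends to a linearly stable orbit, propagation of chaos holds around time $t$ if and only if $t=o(N)$, and the range of the central limit theorem for spike counts extends from $t=O(\log N)$ to $t=o(N^2)$.
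\end{abstract}

\section{Introduction}

A neural network can produce a regular rhythm although none of its cells fires periodically. Ditlevsen and L\"ocherbach (2017) \cite{dl} proposed a microscopic model of this phenomenon, building on the mean field theory of Delattre, Fournier and Hoffmann (2016) \cite{dfh}. There are $n$ populations of sizes $N_1,\dots,N_n$, arranged in a loop, and $N=N_1+\dots+N_n$. The spike train $Z^N_{k,j}$ of neuron $j$ in population $k$ has intensity
\begin{equation}\label{eq:int}
f_k\Big(\int_{]0,t[}h_k(t-s)\,d\bar Z^N_{k+1}(s)\Big),\qquad
\bar Z^N_k=\frac1{N_k}\sum_{j=1}^{N_k}Z^N_{k,j},\qquad
h_k(s)=c_ke^{-\nu_ks}\frac{s^{\eta_k}}{\eta_k!}.
\end{equation}
Here $k$ is read modulo $n$, $c_k=\pm1$, $\nu_k>0$, and $\eta_k\ge0$ is an integer. The memory of the network is a Markov process $X^N$ of dimension $\kappa=\sum_k(\eta_k+1)$. On bounded time intervals it follows a differential equation as $N\to\infty$. Theorem 3 of \cite{dl} states that this equation has a stable periodic orbit when the feedback is negative and the equilibrium is unstable. Global attraction is treated there for $\kappa=3$.

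In that theorem $N$ tends to infinity before $t$ does. Our purpose is to prove an oscillation theorem for the network of finite size, with no upper bound on $t$.

\subsection{Oscillatory behavior of the finite system}
Earlier results on this question concern a diffusion approximation, with two populations. By Theorem 5 of \cite{dl}, this diffusion returns infinitely often to a tube around the periodic orbit. L\"ocherbach (2019) \cite{lo} obtained large deviations for its invariant measure. The approximation error of Chevallier, Melnykova and Tubikanec (2021) \cite{cmt} is $e^{Ct}\log N/N$, which links the diffusion to the Hawkes process only for $t=O(\log N)$. Agathe-Nerine (2023) \cite{an} mentions the closeness of the Hawkes process itself to the limit cycle, at large times, as a problem to be treated.

Among general results, Bressloff and MacLaurin (2018) \cite{bm} show that a jump process started near a linearly stable cycle stays there for an exponentially long time. Chen, Dong, Jiang and Zhai (2016) \cite{cdjz} show that small noise limits of stationary measures of cyclic feedback systems are carried by the equilibria and the periodic orbits.

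Theorem \ref{theo:main} below applies to the Hawkes process, for all $n$ and $\kappa$ and from any initial state. For analytic rates, as in \cite{dl}, it gives
$$\P_x\big(X^N(t)\mbox{ is $\varepsilon$-far from every stable periodic orbit}\big)\le Ce^{-ct/N}+Ce^{-cN}\quad\mbox{for all }t\ge0.$$
For rates that are merely $C^1$, it shows that the system oscillates from time $C\log N$ on, and that its phase is uniform for $t\gg N$. This holds even when the limit solution with the same initial state converges to the equilibrium.

\subsection{Propagation of chaos and central limit theorem}
The oscillatory regime is supercritical in the sense of \cite{dl}, so the central limit theorem given there (Theorem 2) requires $t=O(\log N)$. When the limit solution tends to a linearly stable orbit, our Theorem \ref{theo:clt} extends it to $t=o(N^2)$ and finds the limit law for $t$ of order $N^2$. It also shows that propagation of chaos breaks down exactly at times of order $N$. This part adapts the phase reduction that Giacomin, Poquet and Shapira (2015) \cite{gps} carried out for diffusions.

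\subsection{Invariant cones and the effect of the noise}
We rely on the Lyapunov function and the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith (1990) \cite{ms}. Much of the deterministic picture of Section \ref{sec:limit} has precedents. See Feng, Wang and Wu (2019) \cite{fww}, Wang, Yao and Zhang (2022) \cite{wyz}, Katz, Giordano and Margaliot (2025) \cite{kgm} and Cheng and Zhou (2025) \cite{cz} for generic and almost sure behavior, and Walther (1995) \cite{wa} for a planar attractor of a delay equation. We prove the quantitative statements that we need.

The use of pseudo-orbits, and the principle that noise avoids repelling sets, come from stochastic approximation, see Bena\"{\i}m (1999) \cite{be}. Here the set to be avoided has no known smooth structure, and the noise is degenerate and made of jumps. We handle this by running several independent copies of the network and showing that they cannot all stay near that set. The uniformity of the phase comes from a variant of Mineka's coupling, see Lindvall (1992) \cite{li}.

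\section{Cyclic systems of Hawkes processes, notation and main result}

\subsection{The setting}
We assume that $N_k/N\to p_k>0$. As in Section 5.1 of \cite{dl}, the process $X^N=(X^N_{k,l})$, $1\le k\le n$, $0\le l\le\eta_k$, solves
$$dX^N_{k,l}=(-\nu_kX^N_{k,l}+X^N_{k,l+1})\,dt\quad(l<\eta_k),\qquad
dX^N_{k,\eta_k}=-\nu_kX^N_{k,\eta_k}\,dt+c_k\,d\bar Z^N_{k+1}.$$
Each $Z^N_{k,j}$ has intensity $\lambda_k(X^N(t-))$, where $\lambda_k(x)=f_k(x^{k,0})$. We write $\P_x$ for the law with $X^N(0)=x$; the model \eqref{eq:int} is the case $x=0$. In vector form, the finite system and its limit read
$$dX^N=AX^Ndt+\sum_ke_k\,d\bar Z^N_k,\qquad \dot x=F(x):=Ax+\sum_k\lambda_k(x)e_k.$$
The subspaces $E_k={\rm span}\{A^je_k:j\ge0\}$ are the $n$ blocks of coordinates, so $\R^\kappa=\bigoplus_kE_k$. Let $\phi_t$ be the flow of $F$.

\begin{ass}\label{ass}
The rates $f_k:\R\to\R_+$ are bounded and $C^1$, with $0<f_k'\le C$, and $\prod_kc_k=-1$. Let $x^*$ be the unique equilibrium (see \cite{dl}) and $\rho=\prod_kc_kf_k'((x^*)^{k,0})$. The equation $\prod_k(\zeta+\nu_k)^{\eta_k+1}=\rho$ has a root with positive real part.
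\end{ass}

These are the hypotheses of Theorem 3 of \cite{dl} without analyticity. We have made explicit the condition $f_k'>0$, which is needed there in order to apply \cite{ms}. Note that $f_k>0$ and $\kappa\ge3$.

We choose a Euclidean norm with $\langle Ax,x\rangle\le-c|x|^2$. Throughout, $B$ is an arbitrary closed ball centered at $0$, large enough that every solution enters it and $\phi_tB\subset{\rm int}\,B$ for $t>0$. The positive constants $C,c$ may change from line to line. They do not depend on $N$, $t$ or $x\in B$. We write $E^\varepsilon$ for the open $\varepsilon$-neighborhood of a set $E$.

List the coordinates in lexicographic order, and put $x_{i+\kappa}=-x_i$ for $i\in\Z$. Since the feedback is negative, changing the signs of some coordinates brings $F$ to the form
$$F_i(x)=-d_ix_i+g_i(x_{i+1}),\qquad d_i>0,\quad g_i'>0,\quad i\in\Z,$$
with $d_{i+\kappa}=d_i$ and $g_{i+\kappa}(u)=-g_i(-u)$. Define
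$$\cC^\circ=\{y:\ \kappa-1\mbox{ consecutive $y_i$ are $>0$}\},\qquad
\cC=\overline{\cC^\circ}=\{y:\ \kappa\mbox{ consecutive $y_i$ are $\ge0$}\}.$$
Both sets are invariant under multiplication by nonzero scalars.

\begin{defin}
A periodic orbit is {\em slow} if $F\in\cC^\circ$ along it. We write $\cP$ for the union of the slow periodic orbits. The {\em uniform measure} on an orbit $\gamma$ of period $T$ is $T^{-1}\int_0^T\delta_{\gamma(t)}dt$, and $\langle g\rangle$ is the integral of $g$ against it.
\end{defin}

We shall see that on a slow orbit the coordinates peak one after the other, once per period.

\subsection{The main result}
\begin{theo}\label{theo:main}
Under Assumption \ref{ass}, $\cP$ is nonempty and compact, and $x^*\notin\cP$. Let $\varepsilon>0$.
\begin{enumerate}
\item There are $C_0,C,c>0$ such that, as $N\to\infty$,
$$\inf_{x\in B}\P_x\Big(\Leb\big\{t\in[C_0\log N,e^{cN}]:X^N(t)\notin\cP^\varepsilon\big\}\le C\Big)\longrightarrow1.$$
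\item If $x_N\in B$ and $t_N/N\to\infty$, the laws of $X^N(t_N)$ under $\P_{x_N}$ are tight. Every limit point is a mixture of uniform measures on slow periodic orbits.
\item If the $f_k$ are analytic, there are finitely many slow periodic orbits. Let $\cS$ be the union of those which are orbitally asymptotically stable. Then for all $N$, all $t\ge0$ and all $x\in B$,
$$\P_x\big(X^N(t)\notin\cS^\varepsilon\big)\le Ce^{-ct/N}+Ce^{-cN}.$$
\end{enumerate}
\end{theo}

The bounded set of exceptional times in item 1 allows for passages between different periodic orbits. Item 2 has the following consequence for the spikes.

\begin{cor}\label{cor}
In item 2, suppose that the law of $X^N(t_N)$ converges to $\mu$. Then the spike trains after time $t_N$ of finitely many given neurons converge in law. In the limit, one draws $y$ from $\mu$, and the neurons then fire as independent Poisson processes with the periodic intensities $s\mapsto\lambda_k(\phi_sy)$. In particular, two neurons of one population are not asymptotically independent.
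\end{cor}

\begin{rem}
Take $n=3$, $c_k=-1$, $\eta_k=0$, $\nu_k=1$ and $f_k=f$, with $f'>2$ at the equilibrium. Assumption \ref{ass} holds. The limit solution issued from $0$ stays on the diagonal and converges to $x^*$. By Gronwall's lemma the finite system follows it up to time $c\log N$, yet it oscillates after time $C_0\log N$. Thus the order $\log N$ in item 1 is optimal.
\end{rem}

\section{Oscillations and invariant cones in the limit system}\label{sec:limit}
Assumption \ref{ass} is in force from now on.

\subsection{The cone}
Let $\cN=\{y:\ y_i=0\Rightarrow y_{i-1}y_{i+1}<0\}$. For $y\in\cN$, let $V(y)$ be the number of sign changes of $(y_i)$ over one period of $\kappa$ indices. The set $\cN$ is open, $V$ is odd and locally constant on it, and $\cC^\circ=\{V=1\}=\cC\cap\cN$. The projection $\pi_iy=(y_i,y_{i+1})$ does not vanish on $\cN$. We use two results of \cite{ms}; see also \cite{cz}.

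\begin{itemize}
\item[(MS1)] Let $y$ be a nonzero solution of $\dot y_i=-d_iy_i+\beta_i(t)y_{i+1}$, where the $\beta_i=\beta_{i+\kappa}$ are continuous and positive. Then $y(t)\in\cN$ except at isolated times, and $V(y(t))$ drops strictly across each of these times.
\item[(MS2)] If the $\omega$-limit set of a bounded solution of $\dot x=F(x)$ contains no equilibrium, it is a nonconstant periodic orbit.
\end{itemize}

Since $V\ge1$, a solution as in (MS1) cannot leave $\cC^\circ$. By continuity it cannot leave $\cC$. Hence a nonzero solution starting in $\cC$ lies in $\cC^\circ$ for all $t>0$.

For $x,x'\in B$, let $M_t=M_t(x,x')$ be the fundamental matrix of this linear system, where $\beta_i(t)$ is the mean of $g_i'$ between $(\phi_tx)_{i+1}$ and $(\phi_tx')_{i+1}$. It is continuous in $(t,x,x')$, and
$$\phi_tx-\phi_tx'=M_t(x,x')(x-x'),\qquad M_t(x,x)=D\phi_t(x),\qquad M_t(x,x)F(x)=F(\phi_tx).$$

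\begin{lem}\label{lem:cone}
There is $\vartheta\in\,]0,1[$ such that the following hold for all $x,x'\in B$.
\begin{enumerate}
\item[(a)] If $t\ge1$, $v\ne0$ and $\dist(v,\cC)\le\vartheta|v|$, the closed ball of center $M_tv$ and radius $\vartheta|M_tv|$ lies in $\cC^\circ$.
\item[(b)] If $v\in\cC\setminus\{0\}$, $w\neq0$ and $M_tw\notin\cC^\circ$, then $|M_tw|/|w|\le Ce^{-ct}|M_tv|/|v|$.
\item[(c)] $|D\phi_t(x^*)v|\ge ce^{ct}|v|$ for all $v\in\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows by compactness for $t\in[1,2]$, and by composition for larger $t$.

(b) Write $v_j=M_jv$ and $w_j=M_jw$ for integers $1\le j\le t-1$. By (a), $\dist(w_j,\cC)>\vartheta|w_j|$. Let $s_j$ be the largest $s$ such that $v_j+[-s,s]w_j\subset\cC$. Then
\begin{equation}\label{eq:sj}
\vartheta|v_j|\le s_j|w_j|\le\vartheta^{-1}|v_j|,
\end{equation}
by (a) for the first inequality, and because $\dist(s_jw_j,\cC)\le|v_j|$ for the second. If $j+1\le t-1$, the vectors $u=v_{j+1}\pm s_jw_{j+1}$ satisfy $|u|\ge\dist(s_jw_{j+1},\cC)\ge\vartheta s_j|w_{j+1}|$, since $-v_{j+1}\in\cC$. By (a), the ball of radius $\vartheta|u|$ around $u$ lies in $\cC$. Hence $s_{j+1}\ge(1+\vartheta^2)s_j$. Now use \eqref{eq:sj}, and the fact that $M_s$ and $M_s^{-1}$ are bounded for $s\le2$.

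(c) For $\xi\ge0$, define $b(\xi)>0$ by $\sum_{i=1}^\kappa\arg(\xi+{\rm i}b(\xi)+d_i)=\pi$. A root $\xi_0+{\rm i}b_0$ with $\xi_0,b_0>0$ exists by assumption. Its sum of arguments is an odd multiple of $\pi$, so $b(\xi_0)\le b_0$. Thus $\prod_i|\xi+{\rm i}b(\xi)+d_i|$ is at most $|\rho|$ at $\xi_0$, and it tends to infinity with $\xi$. This gives a root $\zeta$ with ${\rm Re}\,\zeta>0$ whose sum of arguments is exactly $\pi$.

Put $\ell_0=1$ and $\ell_i=g'_{i-1}(x_i^*)\ell_{i-1}/(\zeta+d_i)$. Then $\ell_{i+\kappa}=-\ell_i$. The form $\ell(y)=\sum_{i=j+1}^{j+\kappa}\ell_iy_i$ is independent of $j$ and satisfies $\ell\circ DF(x^*)=\zeta\ell$. Any $\kappa$ consecutive $\ell_i$ lie in an open half-plane, so $|\ell(v)|\ge c|v|$ on $\cC$. Finally, $\ell(D\phi_t(x^*)v)=e^{\zeta t}\ell(v)$.
\end{proof}

\subsection{The oscillating attractor}
An {\em attractor} is a compact invariant set which uniformly attracts one of its neighborhoods. Consider the open invariant set
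$$W=\{x:\ F(\phi_tx)\in\cC^\circ\mbox{ for some }t\ge0\}.$$

\begin{prop}\label{prop:attr}
\begin{enumerate}
\item[(a)] $W$ is the basin of a nonempty attractor $\cA\subset B$, on which $F\in\cC^\circ$. Every solution in $W$ converges to a slow periodic orbit.
\item[(b)] There are $\tau\ge1$, $\delta_0\in\,]0,1]$ and a relatively open neighborhood $U$ of $B\setminus W$ in $B$ such that
\begin{equation}\label{eq:exp}
|\phi_\tau x-\phi_\tau x'|\ge4\min(|x-x'|,\delta_0)\qquad\mbox{if }x\in U,\ x'\in B,\ x-x'\in\cC.
\end{equation}
\item[(c)] The complement of $W$ is Lebesgue null. If exactly one $c_k$ is negative, then $0\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $B$, the quantity $|F(x)|$ is small only near $x^*$. By Lemma \ref{lem:cone}(c), there are $t_0,a>0$ such that $|F(\phi_{t_0}x)|\ge\min(2|F(x)|,a)$ whenever $x\in B$ and $F(x)\in\cC$. So there is $a'>0$ such that $|F(\phi_tx)|\ge2a'$ for large $t$, uniformly over those $x$ for which $|F(x)|$ is bounded below. Take $a'$ small. The compact set $K=\{x\in B:F(x)\in\cC,\ |F(x)|\ge a'\}$ is then nonempty, since $DF(x^*)$ is invertible, and $\phi_tK\subset{\rm int}\,K$ for large $t$. Its $\omega$-limit set $\cA$ is an attractor with basin $W$. The last assertion is (MS2).

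(b) The set $R=B\setminus W$ is compact and forward invariant. Put
$$\chi_t(x)=\min\{|D\phi_t(x)v|:v\in\cC,\ |v|=1\},$$
so that $\chi_{t+s}(x)\ge\chi_s(\phi_tx)\chi_t(x)$. Let $x\in R$. If $\phi_tx\to x^*$, then $\chi_t(x)\to\infty$ by Lemma \ref{lem:cone}(c). Otherwise $\limsup_t|F(\phi_tx)|>0$, and Lemma \ref{lem:cone}(b) with $w=F(x)$ gives $\limsup_t\chi_t(x)=\infty$. So every point of $R$ has a neighborhood on which $\chi_t>2$ for some $t\ge1$. A finite cover and supermultiplicativity give $\min_R\chi_t\to\infty$.

Choose $\tau\geq 1$ with $\chi_\tau\ge5$ on $R$. By continuity of $M_\tau$, inequality \eqref{eq:exp} holds for $x$ near $R$ and $x'$ near $x$. For the other $x'$, use $|\phi_\tau x-\phi_\tau x'|\ge c|x-x'|$ and decrease $\delta_0$.

(c) Fix $n_0$ such that among any $n_0$ points of $B$, two are at distance less than $\delta_0$. Iterating \eqref{eq:exp} shows that a line with direction in $\cC$ meets $R$ in fewer than $n_0$ points. Fubini's theorem gives $\Leb(R)=0$, and $B$ is arbitrarily large. If only $c_n$ is negative, the first $\kappa-1$ coordinates of $F(0)\ne0$ are nonnegative, so $F(0)\in\cC$. The other cases follow by relabeling.
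\end{proof}

\subsection{The attractor is planar}
Let $\Sigma_i=\{x\in\cA:F_i(x)=0,\ F_{i+1}(x)<0\}$. This is the compact set where $x_i$ has a local maximum along the flow.

\begin{lem}\label{lem:planar}
Every orbit in $\cA$ crosses $\dots,\Sigma_{i+1},\Sigma_i,\Sigma_{i-1},\dots$ transversally and in this order. The coordinate $x_1$ is injective on $\Sigma_1$, and the return map $\Phi:\Sigma_1\to\Sigma_1$ is a homeomorphism which is increasing in this coordinate.
\end{lem}

\begin{proof}
1) {\em Order of the crossings.} Let $z(t)=F(\phi_tx)\in\cC^\circ$. On $\Sigma_i$ we have $\dot z_i=g_i'z_{i+1}<0$, and just afterwards $z_i,\dots,z_{i+\kappa-1}$ are negative. As $z$ stays in $\cC^\circ$, only $z_i$ or $z_{i+\kappa-1}=-z_{i-1}$ can vanish next. The first is impossible, since $\dot z_i<0$ at such a zero. So the next crossing is that of $\Sigma_{i-1}$. Crossings occur at arbitrarily large positive and negative times, since otherwise the orbit would converge monotonically to an equilibrium in $\cA$. In particular, $x_i$ increases from $\Sigma_{i+\kappa}$ to $\Sigma_i$ and decreases from $\Sigma_i$ to $\Sigma_{i-\kappa}$.

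2) {\em We have $x_i>x_i^*$ on $\Sigma_i$.} Put $y=x-x^*$. On $\Sigma_i$, the numbers $y_i$ and $y_{i+1}$ have the same sign. Suppose $y_i\le0$ at a visit to $\Sigma_i$. Then $y_i<0$, hence $y_{i-1}<0$, at the next visit to $\Sigma_{i-1}$. After $\kappa$ such steps we get $y_i=-y_{i-\kappa}>0$ on $\Sigma_{i-\kappa}$. This is absurd, because $x_i$ has decreased in the meantime.

Consequently, $\pi_i$ maps an arc from $\Sigma_{i+\kappa}$ to $\Sigma_i$ onto a graph over an interval with $x_i^*$ in its interior. This graph lies above the nullcline $\{F_i=0\}$, and its endpoints lie on the nullcline. The decreasing arcs lie below the nullcline.

3) {\em Distinct points $u,v\in\cP$ satisfy $u-v\in\cC^\circ$.} The function $\phi_tu-\phi_tv$ is almost periodic. So $V$ cannot drop along it, and (MS1) gives $u-v\in\cN$. In particular $\pi_i$ is injective on $\cP$. If $u$ has minimal period $T$, then $V(\phi_su-u)$ is constant for $0<s<T$. Letting $s\to0$ shows that it equals $V(F(u))=1$.

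Now let $\gamma,\tilde\gamma$ be different slow orbits. The curve $\pi_i\gamma$ is simple, closed and regular. By step 1, its tangent makes one full turn between two visits to $\Sigma_i$. By the theorem of turning tangents, there is one visit per period. By step 2, $\pi_i\gamma$ encloses $\pi_ix^*$, and so does $\pi_i\tilde\gamma$. These disjoint curves are therefore nested. The range of $x_{i+1}$ tells which one is outside, both for $\pi_i$ and for $\pi_{i+1}$. So the same orbit, say $\gamma$, is outside for every $i$.

Fix $v$ on $\tilde\gamma$. Let $\dots<t_{i+1}<t_i<\dots$ be the successive times at which $\gamma$ visits $\dots,\Sigma_{i+1},\Sigma_i,\dots$, and define $u_i\in\,]t_{i+\kappa},t_i[$ by $\gamma_i(u_i)=v_i$. Then $\gamma_i\le v_i$ on $[u_{i+\kappa},u_i]$ and $\gamma_i>v_i$ on $]u_i,u_{i-\kappa}[$. As $\pi_iv$ is inside $\pi_i\gamma$, we have $\gamma_{i+1}(u_i)>v_{i+1}$. Since $u_i>t_{i+\kappa}>u_{i+1+\kappa}$, this forces $u_i>u_{i+1}$. Hence $u_i<u_0<u_{i-\kappa}$ for $1\le i\le\kappa-1$, which gives $\gamma(u_0)-v\in\cC^\circ$. Finally, $V$ is constant on the connected set $\{\gamma(t)-\tilde\gamma(s)\}\subset\cN$.

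4) {\em Distinct points $u,v\in\cA$ satisfy $u-v\in\cC^\circ$.} On $\cA$, $|F|$ is bounded above and below. Apply Lemma \ref{lem:cone}(b) to $M_t(u,v)$ with the cone vector $F(u)$. We obtain $t_1,\delta>0$ such that, for $u,v\in\cA$,
$$|u-v|\le\delta\ \mbox{ and }\ \phi_{t_1}u-\phi_{t_1}v\notin\cC^\circ\quad\Longrightarrow\quad|\phi_{t_1}u-\phi_{t_1}v|\le|u-v|/2.$$
Suppose $u\ne v$ and $u-v\notin\cC^\circ$. Then the difference is outside $\cC^\circ$ at all negative times. If its norm at time $-jt_1$ is at most $\delta$, then $|u-v|\le2^{-j}\delta$. So it is bounded away from $0$ at negative times. The $\alpha$-limit set of the pair $(u,v)$ is thus a compact invariant set of pairs of distinct points, with differences outside $\cC^\circ$. By (MS2) it contains a pair of periodic points, contradicting step 3.

5) By step 4, $\pi_i$ is injective on $\cA$. So two different arcs from $\Sigma_{i+\kappa}$ to $\Sigma_i$ project onto disjoint graphs, and one graph is above the other on their common interval. The upper graph has the strictly larger interval, since otherwise the lower one would pass below the nullcline. Hence the passage from $\Sigma_{i+\kappa}$ to $\Sigma_i$ is strictly increasing in the coordinates $x_{i+\kappa}$ and $x_i$. The map $\Phi$ is the composition of two such passages.
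\end{proof}

Periodic points of an increasing map are fixed. So $\cP$ is the union of the orbits of the fixed points of $\Phi$, and it is compact. With Proposition \ref{prop:attr}(a), this proves the first sentence of Theorem \ref{theo:main}.

A path $\xi$ on an interval $I$ is a {\em $\delta$-pseudo-orbit} if $|\xi(s+u)-\phi_u\xi(s)|\le\delta$ whenever $s,s+u\in I$ and $0\le u\le1$. For $u\le T$ the same quantity is then at most $C_T\delta$. We recall a standard fact.

\begin{itemize}
\item[(T)] Let $O$ be a neighborhood of an attractor, and $K$ a compact subset of its basin. There are $\delta,T>0$ such that a $\delta$-pseudo-orbit which is in $K$ at time $s$ is in $O$ at all times $t\ge s+T$ of $I$.
\end{itemize}

To see this, take $r$ such that the closed $2r$-neighborhood $K'$ of the attractor lies in $O$ and in the basin. Choose $T$ such that $\phi_t(K\cup K')$ is within $r$ of the attractor for $t\ge T$, choose $\delta<r/C_{2T}$, and iterate.

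\begin{prop}\label{prop:pseudo}
Let $K\subset W$ be compact and $\varepsilon>0$. There are $\delta,T,n_1$ such that, for every $\delta$-pseudo-orbit $\xi$ starting in $K$, the set $\{t:\xi(t)\notin\cP^\varepsilon\}$ is covered by $n_1$ intervals of length $T$.
\end{prop}

\begin{proof}
Let $x\in\Sigma_1$ be nonperiodic, say $x_1<a<(\Phi x)_1$; the other case is symmetric. By Lemma \ref{lem:planar}, $\Phi$ maps $\Sigma_1\cap\{y_1\ge a\}$ into $\Sigma_1\cap\{y_1>a\}$. This trapping region defines an attractor of the flow on $\cA$ which attracts $x$ and does not contain it. An attractor within an attractor is an attractor of the whole flow (Conley (1978) \cite{co}, Section II.5).

Hence the compact set $\cA\setminus\cP^\varepsilon$ is covered by the interiors of finitely many closed balls, each lying in the basin of an attractor from which it is disjoint. By (T), for small $\delta$, any two visits of $\xi$ to the same ball are at most $T$ apart. These balls and $\cP^\varepsilon$ cover a neighborhood of $\cA$, and by (T) again $\xi$ stays in this neighborhood after time $T$.
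\end{proof}

\section{Oscillations of the finite size system}

\subsection{Estimates on the noise}
The process $X^N(t)-\int_0^tF(X^N(s))ds$ is a martingale with jumps $O(1/N)$ and predictable bracket $O(t/N)$. Bernstein's inequality and Gronwall's lemma give, for all $x\in\R^\kappa$ and $r>0$,
\begin{equation}\label{eq:E1}
\P_x\Big(\sup_{s\le T}|X^N(s)-\phi_sx|\ge r\Big)\le C_T\exp\big(-c_TN\min(r^2,r)\big).
\end{equation}
Apply this at integer times with $T=2$. For every $\delta>0$ we get $c>0$ such that the event
\begin{equation}\label{eq:E2}
\Omega_\delta=\{X^N\mbox{ is a $\delta$-pseudo-orbit on }[0,e^{cN}]\}\quad\mbox{satisfies}\quad\P_x(\Omega_\delta)\ge1-Ce^{-cN}.
\end{equation}
If $x\in B$ and $\delta$ is small, then on $\Omega_\delta$ we have $X^N(t)\in B$ for $1\le t\le e^{cN}$.

Since the rates are bounded, $|X^N(t)|\le|x|+CN^{-1}\int_0^te^{-c(t-s)}d\Pi(s)$ for a Poisson process $\Pi$ of rate $CN$. The exponential formula for $\Pi$ yields a larger ball $B'$ such that
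\begin{equation}\label{eq:E3}
\P_x(X^N(t)\notin B')\le e^{-N}\qquad\mbox{for all }x\in B,\ t\ge0.
\end{equation}

For $u\in C^2$, the generator of $X^N$ satisfies, locally uniformly,
\begin{equation}\label{eq:gen}
{\mathcal L}_Nu=Du\,F+\frac1N\big(\cD u+o(1)\big),\qquad\cD u=\sum_k\frac{\lambda_k}{2p_k}D^2u[e_k,e_k].
\end{equation}

The next three lemmas are proved in the Appendix. We write $P^N_t$ for the semigroup of $X^N$.

\begin{lem}\label{lem:minor}
For all $r,a>0$ and $T\ge1$ there is $q>0$ with the following property. For large $N$, all $x\in B$, all $t\in[1,T]$ and all Borel sets $H\subset\{|y|\le r\}$ with $\Leb(H)\ge a$,
$$\P_x\big(\sqrt N\,(X^N(t)-\phi_tx)\in H\big)\ge q.$$
\end{lem}

\begin{lem}\label{lem:shift}
If $t_N/N\to\infty$ and $s>0$, then $\sup_{x\in B}\|P^N_{t_N+s}(x,\cdot)-P^N_{t_N}(x,\cdot)\|_{TV}\to0$.
\end{lem}

\begin{lem}\label{lem:exit}
If the $f_k$ are analytic, there are finitely many slow periodic orbits. Each one that is not orbitally asymptotically stable has a neighborhood from which the mean exit time of $X^N$ is at most $CN$, for large $N$ and uniformly in the starting point.
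\end{lem}

\subsection{Onset of the oscillations}
Take $\tau,U,\delta_0,n_0$ from Proposition \ref{prop:attr} and its proof. The set $K_0=B\setminus U$ is a compact subset of $W$. Let $Y_j=X^N(j\tau)$ and $S=\inf\{j\tau:Y_j\in K_0\}$.

\begin{prop}\label{prop:escape}
There is $C_0$ such that $\sup_{x\in B}\P_x(S>C_0\log N)\to0$.
\end{prop}

\begin{proof}
Put $J=\lceil\log_2N\rceil$ and $h(x)=\P_x(Y_0,\dots,Y_J\in U)$. Fix $L\ge1$.

1) Suppose that $x^1,\dots,x^{n_0}\in U$ have pairwise differences in $\cC$, of norm at least $L/\sqrt N$. Run independent copies $Y^1,\dots,Y^{n_0}$ from these points, and put $r_j=\min(2^jL/\sqrt N,\delta_0)$. By \eqref{eq:E1}, the event
$$|Y^l_{j+1}-\phi_\tau Y^l_j|\le\vartheta r_j/2\qquad\mbox{for all }l\le n_0,\ j<J$$
fails with probability at most $\epsilon_L+CJe^{-cN}$, where $\epsilon_L=C\sum_{j\ge0}e^{-c4^jL^2}$.

Suppose that this event occurs and that all copies stay in $U$ up to step $J$. We claim that each difference $\Delta_j=Y_j^l-Y_j^{l'}$ lies in $\cC$ and has norm at least $r_j$. If this holds at step $j$, then $\Delta'=\phi_\tau Y^l_j-\phi_\tau Y^{l'}_j$ has norm at least $4r_j$ by \eqref{eq:exp}, and $|\Delta_{j+1}-\Delta'|\le\vartheta r_j$. So $\Delta_{j+1}\in\cC$ by Lemma \ref{lem:cone}(a), and $|\Delta_{j+1}|\ge3r_j\ge r_{j+1}$. This proves the claim. But $r_J=\delta_0$, which contradicts the choice of $n_0$. By independence, for large $N$,
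\begin{equation}\label{eq:prod}
h(x^1)\cdots h(x^{n_0})\le2\epsilon_L.
\end{equation}

2) Let $G=\{y:h(y)\le(2\epsilon_L)^{1/n_0}\}$, which contains the complement of $U$. Choose unit balls $H_1,\dots,H_{n_0}$, centered far apart on a line with direction in $\cC^\circ$, so that points of different balls have differences in $\cC$ of norm at least $L$. By \eqref{eq:prod}, for each $x\in U$ at least one of the sets $\phi_\tau x+H_l/\sqrt N$ is contained in $G$. Lemma \ref{lem:minor} gives $\P_x(Y_1\in G)\ge q$, where $q>0$ depends on $L$ but not on $N$ or $x$. The strong Markov property at the first visit to $G$ yields
$$\P_x(Y_0,\dots,Y_{2J}\in U)\le(1-q)^J+(2\epsilon_L)^{1/n_0}.$$
Let $N\to\infty$ and then $L\to\infty$. On $\Omega_\delta$ with small $\delta$ the chain stays in $B$, so it can only leave $U$ by entering $K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
\begin{proof}{\bf of item 1.}
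Take $\delta$ from Proposition \ref{prop:pseudo} with $K=K_0$. On $\Omega_\delta\cap\{S\le C_0\log N\}$, that proposition applies to $X^N$ on $[S,e^{cN}]$. This event has probability tending to $1$, by \eqref{eq:E2} and Proposition \ref{prop:escape}.
\end{proof}

\begin{proof}{\bf of item 2 and of Corollary \ref{cor}.}
Tightness follows from \eqref{eq:E3}. Let $\mu$ be a limit point. Restart the process at time $t_N-N$, and apply Proposition \ref{prop:escape} in the ball $B'$, followed by \eqref{eq:E2} and (T). This gives $\mu(\cA)=1$.

By \eqref{eq:E1}, the law of $X^N(t_N+s)$ tends to $\mu\circ\phi_s^{-1}$ along the same subsequence. By Lemma \ref{lem:shift} it also tends to $\mu$. So $\mu$ is invariant under the flow. By Poincar\'e recurrence, $\mu$-almost every point lies in its own $\omega$-limit set, which is a slow periodic orbit. An invariant measure carried by periodic orbits is a mixture of their uniform measures.

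Given $X^N(t_N)=y$, the intensities after time $t_N$ are close to $\lambda_k(\phi_sy)$ on bounded intervals, by \eqref{eq:E1}. Thinning common Poisson random measures gives the convergence in the corollary. In the limit, the counts of two neurons of population $k$ on $[0,s]$ have covariance ${\rm Var}_\mu\int_0^s\lambda_k(\phi_uy)du$. This is positive for small $s$, because $\lambda_k$ is not constant on any slow orbit.
\end{proof}

\begin{proof}{\bf of item 3.}
We may take $N$ large and $\varepsilon$ small. Then the closed $\varepsilon$-neighborhoods of the slow orbits are disjoint, those of the stable orbits lie in their basins, and the others lie in the neighborhoods of Lemma \ref{lem:exit}. Take $\delta,T,n_1$ from Proposition \ref{prop:pseudo} with $K=K_0$. Put $S_0=\min(S,N)$ and
$$S_{j+1}=\inf\{t\ge S_j+2T:\ X^N(t)\notin(\cP\setminus\cS)^\varepsilon\}.$$
The jumps are $O(1/N)$, so the process cannot jump from one neighborhood into another. Lemma \ref{lem:exit} thus gives $\E_x(S_{j+1}-S_j)\le CN$. For a suitable $C_1$, the event $\Omega_\delta\cap\{S\le N,\ S_{n_1+1}\le C_1N\}$ then has probability at least $1/2$, for all $x\in B$.

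On this event, the times $S_1,\dots,S_{n_1+1}$ cannot all belong to the $n_1$ exceptional intervals. So $X^N$ visits $\cS^\varepsilon$ before time $C_1N$. By the Markov property and \eqref{eq:E2}, the probability of no visit before time $jC_1N\le N^2$ is at most $2^{-j}+Ce^{-cN}$. Now apply (T) to the attractor $\cS$, with $K=\overline{\cS^\varepsilon}$ and $O=\cS^\varepsilon$. This proves the bound for $t\le N^2$. For $t>N^2$, restart at time $t-N^2$, and use \eqref{eq:E3} together with the bound just proved for the ball $B'$.
\end{proof}

\section{Phase diffusion and central limit theorem}

\begin{ass}\label{ass:hyp}
The rates $f_k$ are $C^\infty$. The solution $\phi_tx$ converges to a periodic orbit $\gamma$, of period $T$, whose nontrivial Floquet multipliers have modulus less than $1$.
\end{ass}

Such an orbit has a smooth asymptotic phase $\theta$, defined on its basin and with values in $\R/T\Z$, such that $D\theta\,F=1$ and $\theta(\gamma(t))=t$; see \cite{gu,gps}. Put $a_k=\langle\lambda_k\rangle$. The field $F/\lambda_k$ has the same orbits and the same return map as $F$, and for it $\gamma$ has period $a_kT$. Its asymptotic phase $\theta_k$ satisfies $D\theta_k\,F=\lambda_k$. The circle-valued function $a_k\theta-\theta_k$ has degree zero along $\gamma$, and every loop in the basin is homotopic to a multiple of $\gamma$. So it lifts to a smooth real function $\psi_k$ with
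\begin{equation}\label{eq:psi}
D\psi_k\,F=a_k-\lambda_k.
\end{equation}
Define
$$b_0=\langle\cD\theta\rangle,\qquad\sigma^2=\sum_kp_k^{-1}\langle\lambda_k(D\theta\,e_k)^2\rangle,\qquad b_k=\langle\cD\psi_k\rangle,\qquad m_t^k=\int_0^t\lambda_k(\phi_sx)\,ds.$$
Let $\Theta^N(t)$ be the real lift of $\theta(X^N(t))$ with small jumps, stopped on leaving a compact neighborhood of the closure of $\{\phi_tx:t\ge0\}$ inside the basin.

\begin{theo}\label{theo:clt}
Let Assumptions \ref{ass} and \ref{ass:hyp} hold, and work under $\P_x$.
\begin{enumerate}
\item We have $\sigma>0$. The process $(\Theta^N(Ns)-\Theta^N(0)-Ns)_{s\ge0}$ converges in law to $(b_0s+\sigma{\sf B}_s)_{s\ge0}$, where ${\sf B}$ is a standard Brownian motion.
\item Let $N,t\to\infty$ with $t/N^2\to s\in[0,\infty[$. For any finite set of neurons $(k,j)$, the variables $(Z^N_{k,j}(t)-m_t^k)/\sqrt{m_t^k}$ converge jointly in law to independent Gaussian variables with variance $1$ and means $b_k\sqrt{s/a_k}$.
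\end{enumerate}
\end{theo}

We need the following observation, here and in the Appendix.

\begin{lem}\label{lem:adj}
Let $u$ be $C^2$ near an arc of a trajectory, with $Du\,F$ constant and $Du\ne0$. Then the functions $Du\,e_k$ do not all vanish identically on the arc.
\end{lem}

\begin{proof}
Along the arc, $\zeta=Du$ solves $\dot\zeta=-\zeta A-\sum_k(\zeta e_k)D\lambda_k$. If all $\zeta e_k$ vanish, repeated differentiation gives $\zeta A^je_k=0$ for all $j,k$. These vectors $A^je_k$ span $\R^\kappa$, so $\zeta=0$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:clt}.}
By (T) and \eqref{eq:E2}, with probability tending to $1$ the process is not stopped before time $N^3$. Moreover, for each $\varepsilon>0$, after a time independent of $N$ it stays within $\varepsilon$ of some time shift of $\gamma$ on each interval of length $T$. Hence, for $g$ continuous on the basin,
\begin{equation}\label{eq:avg}
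\frac1t\int_0^tg(X^N(u))\,du\to\langle g\rangle\quad\mbox{in probability, as $N,t\to\infty$ with $t\le N^3$.}
\end{equation}

By \eqref{eq:gen}, $\Theta^N(t)-\Theta^N(0)-t$ is the sum of $N^{-1}\int_0^t(\cD\theta+o(1))(X^N(u))du$ and a martingale with jumps $O(1/N)$. The bracket of this martingale is
$$\frac1N\int_0^t\Big(\sum_kp_k^{-1}\lambda_k(D\theta\,e_k)^2+o(1)\Big)(X^N(u))\,du.$$
Item 1 follows from \eqref{eq:avg}, the martingale central limit theorem and Lemma \ref{lem:adj}.

For item 2, \eqref{eq:psi} gives $m_t^k=a_kt+O(1)$. Dynkin's formula for $\psi_k$ involves a martingale with bracket $O(t/N)$. With \eqref{eq:gen} and \eqref{eq:avg} it gives
$$\int_0^t\lambda_k(X^N(u))\,du=a_kt+\frac tN\big(b_k+o_\P(1)\big)+O_\P\big(1+\sqrt{t/N}\big).$$
Thus $(\int_0^t\lambda_k(X^N(u))du-m_t^k)/\sqrt{m_t^k}\to b_k\sqrt{s/a_k}$ in probability. The martingales $Z^N_{k,j}(t)-\int_0^t\lambda_k(X^N(u))du$ are orthogonal and have unit jumps. By \eqref{eq:avg}, their brackets are $a_kt(1+o_\P(1))$. The martingale central limit theorem concludes the proof.
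\end{proof}

\begin{rem}
If $t_N=o(N)$, item 1 gives $\sup_{t\le t_N}|X^N(t)-\phi_tx|\to0$ in probability. The neurons are then asymptotically independent on every window $[t_N,t_N+L]$. If $t_N/N\to s\in\,]0,\infty]$, every limit law of the phase has full support, by item 1 or by Theorem \ref{theo:main}. Independence then fails, as in Corollary \ref{cor}. So propagation of chaos holds around time $t_N$ if and only if $t_N=o(N)$, and the condition on $t_N$ in item 2 of Theorem \ref{theo:main} cannot be weakened.
\end{rem}

\begin{rem}
Item 2 gives the conclusion of the central limit theorem of \cite{dl} for all $t=o(N^2)$. This range is optimal whenever some $b_k$, $k\ge1$, is nonzero; we have not verified this for specific rates. We also leave open the uniqueness of the stable orbit, and the case of kernels that are not of Erlang type.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:minor}}
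Let $\underline\lambda>0$ be a lower bound for the $\lambda_k$ on the $1$-neighborhood of $B$. By \eqref{eq:E1}, replacing $\lambda_k$ by $\max(\lambda_k,\underline\lambda)$ changes the law on $[0,T]$ by $O(e^{-cN})$ in total variation. We make this replacement.

Let $\tilde\P$ be the law under which the $\Pi_k=N_k\bar Z_k^N$ are independent Poisson processes with intensities $N_k\lambda_k(\phi_sx)$. Under $\tilde\P$,
\begin{equation}\label{eq:lin}
X^N(t)-\phi_tx=\sum_k\frac1{N_k}\int_0^te^{A(t-s)}e_k\big(d\Pi_k(s)-N_k\lambda_k(\phi_sx)ds\big),
\end{equation}
which has second moment $O(1/N)$. By Girsanov's formula, the relative entropy of $\tilde\P$ with respect to $\P_x$ on $[0,T]$ is at most
$$\sum_k\frac{N_k}{\underline\lambda}\,\tilde\E\int_0^T\big(\lambda_k(X^N(s))-\lambda_k(\phi_sx)\big)^2ds\le C.$$
The entropy inequality gives $\tilde\P(E)\le(C+\log2)/\log(1/\P_x(E))$ for every event $E$. It therefore suffices to prove the lemma under $\tilde\P$.

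Split off from $\Pi_k$ a Poisson process of rate $N_k\underline\lambda$ on $[t-1,t]$. Its contribution to \eqref{eq:lin} is the mean of $N_k$ independent centered copies of $\sum_je^{Au_j}e_k$, where the $u_j$ are Poisson points of rate $\underline\lambda$ in $[0,1]$. The law of this vector has a nonzero absolutely continuous component in $E_k$. Indeed, with exactly $\dim E_k$ points, the Jacobian $\det(Ae^{Au_j}e_k)_j$ is analytic, and it is not identically zero because the curve $e^{Au}e_k$ spans $E_k$.

For independent copies of a vector with all moments finite and with such a component, the central limit theorem holds in total variation (Prokhorov's theorem; see \cite{bc}). Since $\R^\kappa=\bigoplus_kE_k$, the law of $\sqrt N(X^N(t)-\phi_tx)$ is within $o(1)$ in total variation of that of $\xi+\xi'$, uniformly in $x$ and $t$. Here $\xi$ is a fixed nondegenerate Gaussian vector, and $\xi'$ is independent of $\xi$ with bounded second moment. The density of $\xi+\xi'$ is uniformly bounded below on $\{|y|\le r\}$. \hfill$\bullet$

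\subsection{Proof of Lemma \ref{lem:shift}}
Put $m=\lceil s\sqrt N\rceil$ and $h=s/m\le N^{-1/2}$. For $y\in B$ we have $|\phi_{1+h}y-\phi_1y|\le C/\sqrt N$. By Lemma \ref{lem:minor}, both $P^N_1(y,\cdot)$ and $P^N_{1+h}(y,\cdot)$ give mass at least $q$ to every set filling half of the ball of center $\phi_1y$ and radius $N^{-1/2}$. A Hahn decomposition of their difference shows that their minimum has mass at least $q$. Let $Q(y,\cdot)$ be this minimum, rescaled to have mass $q$. Put $Q(y,\cdot)=0$ for $y\notin B$.

We construct a chain $(y_j,T_j,T'_j)$ with one position and two clocks, starting from $(x,0,0)$. Given $y_j=y$, the clock increments and the new position have the following joint law:
$$\begin{array}{ll}
(1,1+h):\ \frac12Q(y,\cdot),&\qquad(1,1):\ \frac12(P^N_1-Q)(y,\cdot),\\[1mm]
(1+h,1):\ \frac12Q(y,\cdot),&\qquad(1+h,1+h):\ \frac12(P^N_{1+h}-Q)(y,\cdot).
\end{array}$$
Once $T'_j-T_j=s$, we replace $Q$ by $0$. For either clock, the increment is $1$ or $1+h$ with probability $1/2$, and the position moves by the corresponding kernel. Hence, for $j=\lfloor\min(t_N,N^2)/2\rfloor$ and bounded $g$,
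$$P^N_{t_N}g(x)=\E\,P^N_{t_N-T_j}g(y_j),\qquad P^N_{t_N+s}g(x)=\E\,P^N_{t_N+s-T'_j}g(y_j).$$
The two integrands agree on $\{T'_j-T_j=s\}$.

By \eqref{eq:E1}, the position leaves $B$ within $j$ steps with probability at most $CN^2e^{-cN}$. Until then, $(T'-T)/h$ is a symmetric random walk, stopped at $m$, which steps by $\pm1$ with probability $q/2$ each. It fails to reach $m$ within $j$ steps with probability at most $Cm/\sqrt j$. This tends to $0$ since $j/N\to\infty$. \hfill$\bullet$

\subsection{Proof of Lemma \ref{lem:exit}}
1) {\em Floquet multipliers.} Let $\gamma$ be a slow orbit of period $T$ through $x\in\Sigma_1$, and let $M=D\phi_T(x)$. Let $E$ be the real spectral subspace of $M$ for the eigenvalues of modulus at least $1$. By Lemma \ref{lem:cone}(b) with $v=F(x)$, a vector whose iterates never enter $\cC^\circ$ decays exponentially. So every nonzero vector of $E$ enters $\cC^\circ$. By compactness there is $j$ with $E=M^jE\subset\cC^\circ\cup\{0\}$.

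Thus $\pi_1D\phi_t(x)$ is injective on $E$ for all $t\ge0$, and $\dim E\le2$. If $\dim E=1$, the orbit is asymptotically stable. If $\dim E=2$, then $\det M|_E>0$ by continuity in $t$. In this case the analytic return map $\Phi$ on $\{F_1=0\}$ near $x$ has one simple eigenvalue $\alpha\ge1$, and all its other eigenvalues have modulus less than $1$.

2) {\em Finiteness.} Suppose that the compact set of non-isolated fixed points of $\Phi$ in $\Sigma_1$ is nonempty, and let $x$ maximize $x_1$ on it. At $x$ we must have $\alpha=1$. The implicit function theorem reduces the equation $\Phi y=y$ to one analytic equation in one variable. This equation has a non-isolated zero, so it holds identically. Hence $x$ is an interior point of an arc of fixed points. These lie on slow orbits, because $W$ is open. By Lemma \ref{lem:planar}, $x_1$ is injective on the arc, which contradicts maximality. So the fixed points are isolated, hence finite in number.

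3) {\em A monotone function on the section.} Let $\gamma$ not be asymptotically stable. We find local coordinates $(r,s)\in\R\times\R^{\kappa-2}$ centered at $x$, and a function $w_1$, such that for each $\epsilon>0$ the function $w=r^2+\epsilon w_1$ satisfies $w\circ\Phi\ge w$ near $x$.

If $\alpha>1$, choose the coordinates so that $\Phi(r,s)=(\alpha r,\Lambda s)+O(r^2+|s|^2)$ with $\|\Lambda\|<1$. Then $w_1=-|s|^2$ works.

If $\alpha=1$, we use the reduction theorem, which straightens the center manifold and the strong stable foliation (\cite{sstc}, Chapter 5). It provides $C^3$ coordinates in which $\Phi(r,s)=(g(r),\Lambda(r,s)s)$, with $g'(0)=1$ and $\|\Lambda\|\le c<1$. By step 2, $g(r)-r$ has a fixed sign on each side of $0$. It cannot have the sign of $-r$ on both sides, since $\gamma$ would then be asymptotically stable. If it has the sign of $r$ on both sides, take $w_1=0$. Otherwise we may assume $g(r)\ge r$ near $0$, and we take $w_1=r$.

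4) {\em Extension to a tube.} Let $T(y)$ be the return time of a point $y$ of the section. Let $\chi$ be smooth and nondecreasing on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For $0\le t\le T(y)$, put
$$u_w(\phi_ty)=w(y)+\chi\big(t/T(y)\big)\big(w(\Phi y)-w(y)\big).$$
This is a $C^3$ function near $\gamma$. It is linear in $w$, and $Du_w\,F\ge0$ near $\gamma$ for the $w$ of step 3.

Put $\hat r(\phi_ty)=r(y)$ for $0<t<T(y)$. On $\gamma$, the Hessian of $u_{r^2}$ is $2(1-\chi+\chi\alpha^2)D\hat r\otimes D\hat r$. Lemma \ref{lem:adj}, applied to $\hat r$, gives $\langle\cD u_{r^2}\rangle>0$. We can therefore fix $\epsilon$ so small that $u=u_w$ satisfies $\langle\cD u\rangle>0$.

Integrating along $\gamma$ and extending, choose $v\in C^2$ with $Dv\,F=\langle\cD u\rangle-\cD u$ on $\gamma$. By \eqref{eq:gen}, on a small fixed tube around $\gamma$ and for large $N$,
$${\mathcal L}_N(u+v/N)\ge\langle\cD u\rangle/(2N).$$
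As $u+v/N$ is bounded on a slightly larger tube, Dynkin's formula bounds the mean exit time by $CN$. \hfill$\bullet$

\begin{thebibliography}{99}
\bibitem{an} Z. Agathe-Nerine. Stability of wandering bumps for Hawkes processes interacting on the circle. arXiv:2307.05982, 2023.
\bibitem{bc} V. Bally and L. Caramellino. Asymptotic development for the CLT in total variation distance. {\em Bernoulli} 22, 2016.
\bibitem{be} M. Bena\"{\i}m. Dynamics of stochastic approximation algorithms. {\em S\'eminaire de Probabilit\'es} XXXIII, 1999.
\bibitem{bm} P. C. Bressloff and J. N. MacLaurin. Phase reduction of stochastic biochemical oscillators. arXiv:1810.07851, 2018.
\bibitem{cdjz} L. Chen, Z. Dong, J. Jiang and J. Zhai. On limiting behavior of stationary measures for stochastic evolution systems with small noise intensity. arXiv:1611.07223, 2016.
\bibitem{cz} X. Cheng and D. Zhou. Structural stability for the bidirectional cyclic negative feedback systems. arXiv:2510.07702, 2025.
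\bibitem{cmt} J. Chevallier, A. Melnykova and I. Tubikanec. Diffusion approximation of multi-class Hawkes processes: theoretical and numerical analysis. {\em Adv. Appl. Probab.} 53, 2021. arXiv:2003.10710.
\bibitem{co} C. Conley. {\em Isolated Invariant Sets and the Morse Index.} CBMS 38, AMS, 1978.
\bibitem{dfh} S. Delattre, N. Fournier and M. Hoffmann. Hawkes processes on large networks. {\em Ann. Appl. Probab.} 26, 2016.
\bibitem{dl} S. Ditlevsen and E. L\"ocherbach. Multi-class oscillating systems of interacting neurons. {\em Stochastic Process. Appl.} 127, 2017. arXiv:1512.00265.
\bibitem{fww} L. Feng, Y. Wang and J. Wu. Generic behavior of flows strongly monotone with respect to high-rank cones. arXiv:1905.06787, 2019.
\bibitem{gps} G. Giacomin, C. Poquet and A. Shapira. Small noise and long time phase diffusion in stochastic limit cycle oscillators. arXiv:1512.04436, 2015.
\bibitem{gu} J. Guckenheimer. Isochrons and phaseless sets. {\em J. Math. Biol.} 1, 1975.
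\bibitem{kgm} R. Katz, G. Giordano and M. Margaliot. Instability of equilibrium and convergence to periodic orbits in strongly 2-cooperative systems. arXiv:2503.09155, 2025.
\bibitem{li} T. Lindvall. {\em Lectures on the Coupling Method.} Wiley, 1992.
\bibitem{lo} E. L\"ocherbach. Large deviations for cascades of diffusions arising in oscillating systems of interacting Hawkes processes. {\em J. Theoret. Probab.} 32, 2019. arXiv:1709.09356.
\bibitem{ms} J. Mallet-Paret and H. L. Smith. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. {\em J. Dynam. Differential Equations} 2, 1990.
\bibitem{sstc} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua. {\em Methods of Qualitative Theory in Nonlinear Dynamics, Part I.} World Scientific, 1998.
\bibitem{wa} H.-O. Walther. The 2-dimensional attractor of $x'(t)=-\mu x(t)+f(x(t-1))$. {\em Mem. Amer. Math. Soc.} 113, 1995.
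\bibitem{wyz} Y. Wang, J. Yao and Y. Zhang. Prevalent behavior and almost sure Poincar\'e--Bendixson theorem for smooth flows with invariant $k$-cones. arXiv:2202.13128, 2022.
\end{thebibliography}

\end{document}
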